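# Local Cut Improvement by Moving Packets

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a vertex set $A$ of an undirected graph, a cut-improvement algorithm finds a set whose conductance competes with that of every set overlapping $A$. Orecchia and Zhu [OZ14] showed that this takes time independent of the size of the graph. Their two algorithms are localized versions of the maximum flow algorithms of Dinic and of Goldberg and Rao.

We give a short, self-contained proof of both results. For the first, we let small packets of flow walk downhill, one at a time, and stop after a fixed amount of work. One averaging inequality then produces a sparse cut. For the second, we bundle the packets and route them by depth-first search. The proof uses no blocking flows, dynamic trees, ball growing or binary search, and it removes the logarithmic factors from both running times.

## 1 Introduction

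Many clustering tasks ask for a vertex set with few outgoing edges relative to its size. In an undirected, unweighted graph $G=(V,E)$, the usual measure is the *conductance*

$$\phi(S)=\frac{|\partial S|}{\min\{\mathrm{vol}(S),\mathrm{vol}(V-S)\}},$$

where $\partial S$ is the set of edges leaving $S$ and $\mathrm{vol}(S)=\sum_{v\in S}\deg(v)$. When the graph is huge and the cluster is small, one wants a *local* algorithm, which reads only the part of the graph near the cluster. The first such algorithms used random walks [ST04]. Orecchia and Zhu [OZ14] showed that flows can also be used locally.

### 1.1 Local Algorithms for the Cut-Improvement Problem

A set $S^*$ has *overlap* $\delta=\mathrm{vol}(S^*\cap A)/\mathrm{vol}(S^*)$ with the input set $A$. Andersen and Lang [AL08] used global maximum flows to find a set $S$ with $\phi(S)\le O(1/\delta)\cdot\phi(S^*)$. Orecchia and Zhu obtained this guarantee locally, for all overlaps $\delta$ above a given threshold $\sigma$. Put $M=3\mathrm{vol}(A)/\sigma$. Their main result outputs a set of volume at most $M$, with either

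- approximation factor $4/\delta$ in time $O\big(\frac{M}{\phi(S)}\log^2M\big)$ (their Theorem 1a), or
- approximation factor $2/\delta$ in time $O(M^{1.5}\log^2M)$ (their Theorem 1b).

Veldt, Gleich and Mahoney [VGM16] gave a simpler algorithm that calls any maximum flow routine, but its proved running time is cubic; see also the survey [FLGM23]. The simplest technique we know for bounds of the first kind is the `Unit-Flow` routine of Henzinger, Rao and Wang [HRW17], which is the work closest to ours. It is a push-relabel algorithm that caps the labels, caps the excess at each vertex, and always serves a lowest active vertex. As in [OZ14], a ball-growing argument finds the cut and costs a logarithmic factor. Later adaptations [WFH+17, SW19, Vau26] keep this argument.

**Our Contribution.** We prove both theorems from first principles, in slightly stronger form.

**Theorem 1a** (informal). *One can find a set $S$ with $\mathrm{vol}(S)\le M$, and with $\phi(S)\le\frac2\delta\phi(S^*)$ for every target $S^*$ of overlap $\delta\ge\sigma$, in time $O(M/\phi(S))$.*

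**Theorem 1b** (informal). *The same guarantee can be achieved in time $O(M^{1.5})$.*

**Techniques.** We use the flow problem of [AL08, OZ14]: vertices in $A$ are sources, all other vertices are small sinks, and edges have capacity $c$. We cut the supply into packets and move them under the push-relabel rule of Goldberg and Tarjan [GT88]. Only one packet is active at a time, as in the distance-label algorithms of Ahuja and Orlin [AO91] and Khosla [Kho13]. Hence no queue or cap on the excess is needed.

The main simplification is to *limit the total work instead of the labels*. If $h$ denotes the labels, the work is proportional, up to an additive $O(M)$, to

$$\sum_v\deg(v)h(v)=\sum_{i\ge1}\mathrm{vol}(\{v:h(v)\ge i\}).$$

Every edge leaving a level set is saturated, unless it joins two consecutive levels. There are at most $M$ such exceptions *over all levels together*. Once the work reaches a large multiple of $cM$, the exceptions are negligible on average, so some level set is sparse. We then raise $c$, choosing it from the best conductance found so far as in [VGM16], and continue with the same flow.

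For Theorem 1b it remains to treat $c\gtrsim\sqrt M$. Here edges have enough spare capacity to gather the packets into $O(\sqrt M)$ bundles, and each bundle is routed by one depth-first search. Grouping along a spanning tree [Fre85] and truncated depth-first search [FNS+20] are known tools. We have not found this use of them, or the stopping rule above, in earlier work.

### 1.2 Local Partitioning on Well-Connected Clusters

Theorem 3 of [OZ14] gives a constant-factor local approximation for well-connected clusters. It applies Theorem 1a with $\sigma=2/3$ to the output of the PageRank algorithm analyzed in [ZLM13]. That deduction uses only the statement of Theorem 1a, so our algorithm can be substituted.

We do not reprove two by-products of [OZ14] that lie outside its main theorems: the exact local maximum flow of its Lemma B.3, and the path-length bound of its Appendix C.

**Roadmap.** Section 2 fixes notation, and Section 3 describes the packets and what they certify. We prove Theorem 1a in Section 4 and Theorem 1b in Appendix A.

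## 2 Notation

We discard isolated vertices and write $\mu(S)=\min\{\mathrm{vol}(S),\mathrm{vol}(V-S)\}$, so that $\phi(S)=|\partial S|/\mu(S)$. Each edge gives two opposite *arcs*. A *flow* is a function on arcs with $f(u,v)=-f(v,u)$. We write $f(S)$ for its sum over the arcs leaving $S$, and $f\le C$ if every arc has flow at most $C$.

**Input Assumption.** The input is a non-empty set $A\subset V$ and a number $\sigma\in(0,1]$ such that

$$\mathrm{vol}(V-A)\ge\kappa\,\mathrm{vol}(A),\qquad\text{where }\kappa=\max\{1,\;3(1/\sigma-1)\}.\tag{2.1}$$

This is the hypothesis of Theorems 1a and 1b in [OZ14], together with the standing assumption $\mathrm{vol}(A)\le\mathrm{vol}(V-A)$ of their Definition 3.1. A *target* is a non-empty set $S^*$ with $\mathrm{vol}(S^*)\le\mathrm{vol}(V-S^*)$ and overlap $\delta\ge\sigma$. Throughout,

$$M=\frac{3\mathrm{vol}(A)}{\sigma},\qquad \varepsilon=\frac{6}{5\kappa},\qquad \eta=\frac1{20}.$$

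**Model of Computation.** We work on a unit-cost RAM, with access to adjacency lists, degrees and $\mathrm{vol}(V)$. Tables indexed by vertices or edges are initialized on first use, in constant time per access [AHU74, Exercise 2.12]. Using search trees instead costs one factor of $\log M$, which is still within the bounds of [OZ14].

## 3 Packets and Their Certificates

**Definition 3.1** (Packets). *Initially $f=0$, each $v\in A$ holds $20\deg(v)$ packets of size $\eta$, and each $v\notin A$ has an empty tank of capacity $\varepsilon\deg(v)$.*

*To move a packet along an arc $(u,v)$, add its size to $f(u,v)$ and subtract it from $f(v,u)$. Then pour as much of the packet as fits into the tank of $v$, if $v$ has one. A packet disappears when its size reaches zero. Packets at the same vertex may be merged or split.*

*A vertex is full if it lies in $A$ or its tank is filled. We denote the set of full vertices by $R$.*

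Tanks are never drained, so $R$ only grows, and every remaining packet sits in $R$. Our algorithms read only the adjacency lists of vertices in $R$ and the degrees of their neighbors. The next lemma holds however the packets are moved.

**Lemma 3.2.** *At all times:*

1. *(locality) $\mathrm{vol}(R)\le M$, and $\mu(S)\ge\mathrm{vol}(S)/11$ for every $S\subseteq R$.*
2. *(cut certificate) $f(S)\le\mu(S)$ for every $S\subseteq R$.*
3. *(flow certificate) If no packet remains and $f\le C$, then every target $S^*$ of overlap $\delta$ has $\phi(S^*)\ge\frac{3\delta}{5C}$.*

### 3.1 Proof of Lemma 3.2

The tanks hold at most $\mathrm{vol}(A)$ in total, so $\mathrm{vol}(R-A)\le\mathrm{vol}(A)/\varepsilon=\frac56\kappa\,\mathrm{vol}(A)$. Hence $\mathrm{vol}(R)\le(1+\kappa)\mathrm{vol}(A)\le M$. Also $\mathrm{vol}(R)\le\frac{11}6\kappa\,\mathrm{vol}(A)$, while $\mathrm{vol}(V-R)\ge\frac16\kappa\,\mathrm{vol}(A)$ by (2.1). This gives the first item.

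For every set $S$, conservation of mass says that

$$f(S)=\mathrm{vol}(S\cap A)-(\text{content of the tanks in }S)-(\text{total size of the packets in }S).$$

If $S\subseteq R$, its tanks are filled, so $f(S)\le\mathrm{vol}(S\cap A)-\varepsilon\,\mathrm{vol}(S-A)$. The right side is at most $\mathrm{vol}(S)$. By (2.1) and $\varepsilon\ge1/\kappa$, it is also at most

$$\frac{\mathrm{vol}(V-A)-\mathrm{vol}(S-A)}{\kappa}\le\mathrm{vol}(V-S).$$

This gives the second item.

If no packet remains, then

$$C\,|\partial S^*|\ge f(S^*)\ge\big(\delta-\varepsilon(1-\delta)\big)\mathrm{vol}(S^*).$$

Since $\varepsilon(1-\delta)\le\frac{6(1-\sigma)}{5\kappa}\le\frac{2\sigma}5\le\frac{2\delta}5$, the third item follows. $\square$

## 4 Local Improvement Using Downhill Walks

In this section we prove Theorem 1a. We first give a procedure that either removes all packets or finds a sparse cut, and then call it with increasing capacities.

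### 4.1 Walking with a Work Budget

Fix an order of the packets once and for all. Each vertex $v$ has a counter $r(v)$. Its *height* is $h(v)=\lfloor r(v)/\deg(v)\rfloor$. Its *current arc* is the one in position $r(v)\bmod\deg(v)$ of its adjacency list. The *level sets* are $S_i=\{v:h(v)\ge i\}$, for $1\le i\le\max h$.

---

**Algorithm 1** `Walk`$(c)$

1. Set all counters to zero, and let $T=\lceil700\,cM\rceil$.
2. While a packet remains, take the first one. Let $u$ be its position and $(u,v)$ the current arc of $u$.
   - If $h(v)<h(u)$ and $f(u,v)<c$, move the packet along $(u,v)$.
   - Otherwise increase $r(u)$ by one, and call this a *turn*. If it is the $T$-th turn, stop and return a level set of least conductance.

---

Only full vertices turn, so every level set lies in $R$. We need one invariant, the usual one for push-relabel.

**Lemma 4.1.** *During `Walk`$(c)$, every arc $(u,v)$ with $h(u)\ge h(v)+2$ has $f(u,v)\ge c$.*

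*Proof.* Let $k=h(u)$. While at height $k-1$, the vertex $u$ turned once at each of its arcs. Consider the turn at $(u,v)$. Heights never decrease, so $v$ then had height at most $k-2$, and the turn was caused by $f(u,v)\ge c$. Ever since, $u$ has been higher than $v$, so no packet has moved from $v$ to $u$. $\square$

**Lemma 4.2** (`Walk` performance). *Suppose that $c\ge1$, that $f\le c+\eta$, and that the packets have so far been handled only by `Walk`. Then `Walk`$(c)$ preserves $f\le c+\eta$ and takes time $O(cM)$. It either removes all packets or returns a non-empty set $S'\subseteq R$ with $\phi(S')\le(1+\eta)/c$.*

The proof is in Section 4.3.

### 4.2 The Final Algorithm

---

**Algorithm 2** `PacketImprove`$(A,\sigma)$

1. Create the packets of Definition 3.1, and set $S\leftarrow A$.
2. While a packet remains and $\phi(S)>0$:
   - set $c\leftarrow(1+\eta)^2/\phi(S)$ and run `Walk`$(c)$;
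   - if it returns a set $S'$, set $S\leftarrow S'$.
3. Return $S$.

---

The packets, the tanks and the flow carry over from one call to the next.

**Theorem 1a** (restated). *Under (2.1), Algorithm 2 outputs a non-empty set $S$ such that*

$$\mathrm{vol}(S)\le\frac3\sigma\mathrm{vol}(A)\qquad\text{and}\qquad\phi(S)\le\frac2\delta\,\phi(S^*)$$

*for every target $S^*$, where $\delta$ is the overlap of $S^*$. It runs in time $O\big(\frac{\mathrm{vol}(A)}{\sigma\phi(S)}\big)$, and the adjacency lists it reads have total length at most $3\mathrm{vol}(A)/\sigma$.*

*Proof.* We have $c\ge1$, and a returned set satisfies $\phi(S')\le\phi(S)/(1+\eta)$. So $c$ grows by a factor of at least $1+\eta$ between calls, and Lemma 4.2 applies to each call. Always $S\subseteq R$, so Lemma 3.2 gives the volume and locality bounds. In particular $\phi(S)$ is either zero or at least $1/M$, so the loop ends. The running times form a geometric sum dominated by the last call, which costs $O(M/\phi(S))$ for the output $S$.

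If $\phi(S)=0$, the conductance guarantee is trivial. Otherwise no packet remains, and $f\le(1+\eta)c$ with $c=(1+\eta)^2/\phi(S)$. The flow certificate gives

$$\phi(S)\le\frac53(1+\eta)^3\,\frac{\phi(S^*)}{\delta}\le\frac2\delta\,\phi(S^*).\tag{4.1}$$

$\square$

### 4.3 Proof of Lemma 4.2

Packets have size at most $\eta$ and move only along arcs with $f<c$, so $f\le c+\eta$ is preserved.

**Conductance.** Suppose that $T$ turns are made. Since $\deg(v)h(v)\ge r(v)-\deg(v)$ and only full vertices turn,

$$\sum_i\mathrm{vol}(S_i)=\sum_{v\in R}\deg(v)h(v)\ge T-M\ge660\,cM.$$

By the first item of Lemma 3.2,

$$\sum_i\mu(S_i)\ge60\,cM=\frac{3cM}{\eta}.\tag{4.2}$$

Let $L_i$ be the set of vertices of height exactly $i$. By Lemma 4.1, an arc leaving $S_i$ carries flow at least $c$, unless it goes from $L_i$ to $L_{i-1}$. There are at most $\mathrm{vol}(L_i)$ such exceptions, and each carries at least $-(c+\eta)\ge c-3c$. Together with the cut certificate, this gives

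$$c\,|\partial S_i|\le f(S_i)+3c\,\mathrm{vol}(L_i)\le\mu(S_i)+3c\,\mathrm{vol}(L_i).$$

The sets $L_i$ with $i\ge1$ are disjoint subsets of $R$. Summing over $i$ and using (4.2),

$$c\sum_i|\partial S_i|\le\sum_i\mu(S_i)+3cM\le(1+\eta)\sum_i\mu(S_i).$$

Hence some level set has conductance at most $(1+\eta)/c$.

**Running Time.** A move lowers the height of the active packet by at least one, and a turn raises it by at most one. So the number of moves is at most $T$ plus the sum of the heights at which packets become active.

The first packet starts at height zero. Every other packet has never been moved, so it starts at its origin $v\in A$, at a height no larger than the final $h(v)$. These heights sum to at most $20\sum_v\deg(v)h(v)\le20T$. Thus there are $O(T)$ steps, each taking constant time.

Resetting the counters takes time $O(M)$. Finally, an arc $(u,v)$ leaves $S_i$ exactly when $h(v)<i\le h(u)$. One pass over the arcs out of $R$, followed by prefix sums, therefore computes every $\phi(S_i)$ in time $O(M+T)=O(cM)$. $\square$

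# Appendix

## A Local Improvement Using Depth-First Search

In this section we prove Theorem 1b. Let $\Delta=\lceil\sqrt M\rceil$. Algorithm 2 is fast enough while $c<40\Delta$. For larger $c$ we move the packets in a different way.

### A.1 Searching with a Packet

In a *search*, a packet performs a depth-first search from its position, moving as in Definition 3.1. It inspects the arcs out of its current vertex $u$ in order, and advances along $(u,v)$ if $v$ is unvisited and $f(u,v)<c$. When the arcs of $u$ are exhausted, it moves back to the parent of $u$.

The search ends as soon as the packet disappears. It *fails* if the depth-first search is completed and the packet remains. We may also interrupt a search and leave the packet where it is.

**Lemma A.1.** *Consider a search by a packet of size $x$.*

1. *It inspects at most $M$ arcs, in amortized constant time each.*
2. *When it ends or is interrupted, every arc whose flow has increased has flow at most $c+x$.*
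3. *If it fails, the set $S'$ of visited vertices satisfies $S'\subseteq R$ and $\phi(S')\le1/c$.*

*Proof.* While the packet exists, every vertex it has visited is full. Each arc is inspected at most once, so the first item follows from $\mathrm{vol}(R)\le M$.

An edge is crossed at most twice: forward when its flow is below $c$, and then backward with a load that is no larger. This gives the second item.

If the search fails, every arc leaving $S'$ was rejected because its flow was at least $c$, and its edge was never crossed. So $c\,|\partial S'|\le f(S')\le\mu(S')$ by Lemma 3.2. $\square$

### A.2 The Final Algorithm

---

**Algorithm 3** `BundleImprove`$(A,\sigma)$

1. Run Algorithm 2 until it is about to call `Walk` with $c\ge40\Delta$. If it finishes earlier, return its output.
2. Let each packet search, interrupting it after $\Delta$ inspections.
3. In each component of $G[R]$ that contains a packet, walk once around a spanning tree and merge the packets met into a single carried load. Whenever the load reaches $\Delta$, leave a packet of size $\Delta$ behind, splitting if necessary. Leave the remainder at the end of the tour.
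4. Let each packet search without interruption. Return $S$.

*Whenever a search fails, with visited set $S'$:* set $S\leftarrow S'$. If $\phi(S)=0$, return $S$. Otherwise set $c\leftarrow(1+\eta)^2/\phi(S)$ and start a new search with the same packet.

---

**Theorem 1b** (restated). *Under (2.1), Algorithm 3 has the volume, conductance and locality guarantees of Theorem 1a, and runs in time $O\big((\mathrm{vol}(A)/\sigma)^{1.5}\big)$.*

*Proof.* **Running Time.** Step 1 takes time $O(M\Delta)$, by the same geometric sum as before.

By Lemma A.1, each failure divides $\phi(S)$ by at least $(1+\eta)^2$. A non-zero $\phi(S)$ is at least $1/M$, so there are $O(\log M)$ failures, costing $O(M\log M)$ in total. Apart from failures, Step 2 makes at most $20\mathrm{vol}(A)$ searches, each costing $O(\Delta)$.

A packet that survives Step 2 has inspected $\Delta$ distinct arcs in one search. The vertices it visited are full and connected, so it lies in a component of $G[R]$ whose volume in $G$ is at least $\Delta$. There are at most $M/\Delta$ such components. Hence Step 3, which takes time $O(M)$, leaves at most $\mathrm{vol}(A)/\Delta+M/\Delta\le2M/\Delta$ packets.

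Step 4 spends $O(M)$ on each of these packets, again apart from failures. The total time is

$$O(M\Delta+M^2/\Delta+M\log M)=O(M^{1.5}).$$

**Correctness.** The volume and locality bounds follow from Lemma 3.2, as $S\subseteq R$ throughout. It remains to bound $\phi(S)$ when the algorithm completes Step 4.

The value $c$ never decreases. By Lemmas 4.2 and A.1, we have $f\le c+\eta$ after Step 2. Step 3 uses each arc at most once, with a load of at most $\Delta$, so afterwards $f\le c+\eta+\Delta$. Packets now have size at most $\Delta$, so Step 4 preserves this bound by Lemma A.1.

At the end no packet remains, and $c\ge40\Delta$ gives $f\le c+2\Delta\le(1+\eta)c$. Since $c=(1+\eta)^2/\phi(S)$, inequality (4.1) holds as before. $\square$

**Remark A.2.** Algorithm 3 passes Step 1 only when $\phi(S)=O(1/\sqrt M)$. It therefore proves both theorems at once, with running time $O\big(M\cdot\min\{1/\phi(S),\sqrt M\}\big)$.

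## References

[AHU74] A. V. Aho, J. E. Hopcroft and J. D. Ullman. *The Design and Analysis of Computer Algorithms.* Addison-Wesley, 1974.

[AL08] R. Andersen and K. J. Lang. An algorithm for improving graph partitions. *SODA*, 2008.

[AO91] R. K. Ahuja and J. B. Orlin. Distance-directed augmenting path algorithms for maximum flow and parametric maximum flow problems. *Naval Research Logistics* 38, 1991.

[FLGM23] K. Fountoulakis, M. Liu, D. F. Gleich and M. W. Mahoney. Flow-based algorithms for improving clusters: a unifying framework, software, and performance. *SIAM Review* 65(1), 2023.

[FNS+20] S. Forster, D. Nanongkai, T. Saranurak, L. Yang and S. Yingchareonthawornchai. Computing and testing small connectivity in near-linear time and queries via fast local cut algorithms. *SODA*, 2020. arXiv:1910.14344.

[Fre85] G. N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. *SIAM Journal on Computing* 14, 1985.

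[GT88] A. V. Goldberg and R. E. Tarjan. A new approach to the maximum-flow problem. *Journal of the ACM* 35, 1988.

[HRW17] M. Henzinger, S. Rao and D. Wang. Local flow partitioning for faster edge connectivity. *SODA*, 2017. arXiv:1704.01254.

[Kho13] M. Khosla. Balls into bins made faster. *ESA*, 2013.

[OZ14] L. Orecchia and Z. A. Zhu. Flow-based algorithms for local graph clustering. *SODA*, 2014. Statement numbers refer to the full version, arXiv:1307.2855.

[ST04] D. A. Spielman and S.-H. Teng. Nearly-linear time algorithms for graph partitioning, graph sparsification, and solving linear systems. *STOC*, 2004.

[SW19] T. Saranurak and D. Wang. Expander decomposition and pruning: faster, stronger, and simpler. *SODA*, 2019. arXiv:1812.08958.

[Vau26] T. Vaughn. Cut-matching with attenuation: faster expander decompositions and approximate max flow. arXiv:2611.36753, 2026.

[VGM16] N. Veldt, D. F. Gleich and M. W. Mahoney. A simple and strongly-local flow-based method for cut improvement. *ICML*, 2016. arXiv:1605.08490.

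[WFH+17] D. Wang, K. Fountoulakis, M. Henzinger, M. W. Mahoney and S. Rao. Capacity releasing diffusion for speed and locality. *ICML*, 2017. arXiv:1706.05826.

[ZLM13] Z. A. Zhu, S. Lattanzi and V. Mirrokni. Local graph clustering beyond Cheeger's inequality. arXiv:1304.8132, 2013.
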